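\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\DeclareMathOperator{\Int}{Int}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniqueness of the last homoclinic tangency for Lozi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For orientation-reversing Lozi maps $L_{a,b}$, we consider the set $\cH$ of parameters for which the fixed point $X$ in the first quadrant has homoclinic points. Kilassa Kvaternik showed that on $\partial\cH$ the set of homoclinic points takes one of four forms. We prove that, apart from a sequence of parameters converging to $(0,1)$, a parameter lies on $\partial\cH$ if and only if $X$ has exactly one homoclinic orbit. Infinitely many exceptions do occur. We also show that $\partial\cH$ consists of infinitely many algebraic arcs which accumulate only at $(0,1)$, and we find its asymptotic shape there.
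\end{abstract}

\maketitle

\section{Introduction}

The homeomorphisms
\[
L_{a,b}\colon\mathbb R^2\to\mathbb R^2,\qquad L_{a,b}(x,y)=(1+y-a|x|,\,bx),
\]
were proposed by Lozi \cite{L} as a piecewise affine model of the H\'enon map, and Misiurewicz \cite{M} proved that they can have strange attractors. We work in the parameter strip $\Pi=\{a>0,\ 0<b<1\}$. There $L_{a,b}$ has a fixed point $X$ in the first quadrant. A point other than $X$ that lies on both its stable manifold $W^s_X$ and its unstable manifold $W^u_X$ is called \emph{homoclinic}. Let $\cH\subset\Pi$ be the set of parameters for which such points exist, and let $\partial\cH$ be its boundary in $\Pi$.

Denote by $Z$ the first point of $W^u_X$ on the positive $x$-axis, and by $V$ the first point of $W^s_X$ on the negative $y$-axis. Kilassa Kvaternik \cite[Theorem 1.1]{K1} proved that on $\partial\cH$ the set of homoclinic points is
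\begin{enumerate}
\item[(K1)] the orbit of $Z$, or
\item[(K2)] the orbit of $V$, or
\item[(K3)] the union of these two orbits, or
\item[(K4)] the union of all iterates of a segment from $V$ to an iterate of $Z$.
\end{enumerate}
This is a necessary condition for lying on $\partial\cH$. It does not say whether the condition is sufficient, nor whether (K3) or (K4) can persist along an arc. Our main result answers both questions up to a discrete set.

\begin{theorem}\label{thm:main}
There is a set $\cX\subset\cH$, with only finitely many points in $\{a\ge\eps\}$ for each $\eps>0$, such that for $(a,b)\in\Pi\setminus\cX$ the following are equivalent:
\begin{enumerate}
\item $(a,b)\in\partial\cH$;
\item the number of homoclinic orbits for $X$ is finite and nonzero;
\item there is exactly one homoclinic orbit for $X$, and it contains exactly one of the points $Z$ and $V$.
\end{enumerate}
\end{theorem}

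Since $a+b>1$ on $\cH$, the set $\cX$ can accumulate only at $(0,1)$. The same proof describes the boundary as a set.

\begin{theorem}\label{thm:arcs}
The set $\cH$ is closed in $\Pi$. For each $\eps>0$, the set $\partial\cH\cap\{a>\eps\}$ is a finite union of points and smooth semialgebraic arcs.
\end{theorem}

Neither theorem holds with $\eps=0$. Let $\|t\|$ be the distance from $t$ to the nearest integer, and put
\[
\Phi(a)=\frac{1-2\|\pi/a\|^2}{4(\pi+4)}.
\]

\begin{theorem}\label{thm:asym}\mbox{}
\begin{enumerate}
\item There is $C>0$ such that, for all sufficiently small $a$, the pair $(a,b)\in\Pi$ belongs to $\cH$ if $1-b<\Phi(a)a^3-Ca^4$, and does not belong to $\cH$ if $1-b>\Phi(a)a^3+Ca^4$. In particular, $\partial\cH$ is not semialgebraic.
\item Case \textup{(K4)}, with a nondegenerate segment, occurs at infinitely many points of $\partial\cH$.
\end{enumerate}
\end{theorem}

The proofs rest on a finite test for the existence of homoclinic points, valid for all parameters (Theorem \ref{thm:crit} and Lemma \ref{lem:depth}). The test also yields (K1)--(K4), so we do not assume the results of \cite{K1}. We do not decide whether every point of $\cX$ lies on $\partial\cH$, nor whether $\partial\cH$ is connected.

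Let us place these results among earlier ones. The analogous problem for the boundary of the horseshoe region was solved by Ishii \cite{I}. Yildiz \cite{Y} expected the boundary of the zero entropy locus to be piecewise algebraic, because it arises from intersections of invariant manifolds. Eleven arcs of $\partial\cH$ are computed in \cite{K1}, together with one numerical example of (K4). To our knowledge, local finiteness of the family of arcs has not been proved before.

Near $(0,1)$, Misiurewicz and \v Stimac \cite{MS} showed that $W^u_X$ spirals to an orbit of period two when $b=1-ta$, the number $t<1$ exceeds a constant $t_0\approx0.0536$, and $a$ is small. Theorem \ref{thm:asym} replaces the resulting linear bound for $1-b$ on $\cH$ by the sharp cubic one. The recent papers \cite{K2,K3} describe the dynamics for parameters outside $\cH$. The local unfolding of a corner tangency is studied by Simpson \cite{S}.

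Several of our tools have precedents. The zigzag of $W^s_X$ and the point $D$ below come from \cite{K1}, and polygons that trap $W^u_X$ appear in \cite{K1,K2}. The convex hull of the even iterates of $Z$, and their limiting spiral, are used in \cite{MS}. Deducing transversality from arithmetic modulo $2$ goes back to Gleason's argument for quadratic polynomials; see \cite{DH}.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:geom} we prove the test and determine the homoclinic points when the two manifolds do not cross. Theorems \ref{thm:main} and \ref{thm:arcs} are proved in Section \ref{sec:alg}, and Theorem \ref{thm:asym} in Section \ref{sec:asym}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lozi maps and notation}

We write $L=L_{a,b}$ and $A^n=L^n(A)$. The coordinates of a point $A$ are $x(A)$ and $y(A)$, the origin is $O$, and $\cQ_1,\dots,\cQ_4$ are the closed quadrants. The affine maps $L_\pm(x,y)=(1+y\mp ax,bx)$ agree with $L$ on $\{\pm x\ge0\}$.

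Define $\lambda>\mu>0$ by $a=\lambda-\mu$ and $b=\lambda\mu$. The eigenvalues at $X$ are $-\lambda$ and $\mu$. If $a+b\le1$, then $\lambda\le1$, no other backward orbit converges to $X$, and $(a,b)\notin\cH$. From now on $a+b>1$, so that
\[
0<\mu<1<\lambda,\qquad \kappa:=\frac{\lambda-1}{1-\mu}<\lambda .
\]
We use four affine functions:
\begin{align*}
\sigma&=x-\frac y\lambda-\frac1{1+\lambda}, &\tau&=\frac1{1-\mu}-x-\frac y\mu,\\
\xi&=x+\frac y\lambda+\frac1{\lambda-1}, &\eta&=x-\frac y\mu-\frac1{1+\mu}.
\end{align*}
They diagonalize the two branches:
\begin{equation}\label{eq:diag}
\sigma\circ L_+=-\lambda\sigma,\quad \tau\circ L_+=\mu\tau,\quad
\xi\circ L_-=\lambda\xi,\quad \eta\circ L_-=-\mu\eta .
\end{equation}
The ray $\{\sigma=0,\ x\ge0\}$ lies in $W^s_X$. Since $\tau\circ L_-=\mu\tau-2ax$, we have $\tau\circ L\ge\mu\tau$. Hence $L$ maps $\{\tau\ge0\}$ into itself, and $\tau\ge0$ on $W^u_X$.

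Besides $O^1=(1,0)$ and $O^{-1}=(0,-1)$, we need the points
\[
Z=\Bigl(\frac1{1-\mu},0\Bigr),\quad V=\Bigl(0,\frac{-\lambda}{1+\lambda}\Bigr),\quad
G=\Bigl(0,-\frac ba\Bigr),\quad H=\Bigl(0,\frac{-\lambda}{\lambda-1}\Bigr).
\]
Substitution gives $x(Z^1)=-\kappa$, $V^1=(1/(1+\lambda),0)$, $\xi(H)=0$, and
\begin{equation}\label{eq:values}
\begin{gathered}
\xi(V)=\frac2{\lambda^2-1},\qquad \eta(V)=\frac a{\mu(1+\lambda)(1+\mu)},\\
\xi(G)=\frac\lambda{a\kappa}>\frac\lambda2\,\xi(V),\qquad
\frac{\eta(H)}{\eta(V)}=\frac{(\lambda+\mu)(\lambda+1)}{a(\lambda-1)},
\end{gathered}
\end{equation}
as well as
\begin{equation}\label{eq:x}
(\lambda+\mu)x=\lambda\xi+\mu\bigl(\eta-\eta(H)\bigr).
\end{equation}

We parametrize $W^u_X$ by the map $w\colon\mathbb R\to\mathbb R^2$ with $w(t)=X+t(1,-\mu)$ for small $|t|$ and $L(w(t))=w(-\lambda t)$. It is injective and piecewise affine, and it is continuous in $(t,a,b)$.

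\subsection{Crossings}

\begin{df}
There is a \emph{crossing} if, for some interval $I=[t_1,t_2]$ not containing $0$, we have $w(I)\subset\{x>0\}$ and $\sigma(w(t_1))\,\sigma(w(t_2))<0$. A parameter in $\cH$ without a crossing is called \emph{touching}.
\end{df}

If an arc of $W^u_X\setminus\{X\}$ passes from one side of an arc of $W^s_X$ to the other, possibly after running along it, then there is a crossing. Indeed, an iterate of $L$ maps the stable arc into $\{\sigma=0,\ x>0\}$.

\begin{lem}\label{lem:cross}
A parameter with a crossing lies in $\Int\cH$ and has infinitely many homoclinic orbits.
\end{lem}

\begin{proof}
The first claim follows from the continuity of $w$. For the second we use the usual inclination argument. Let $t_0$ be the largest zero of $\sigma\circ w$ in $I$. Choose $N$ so that, for $J=(-\lambda)^{-N}I$, the set $w(J)$ is a segment of $\{\tau=0\}$ very close to $X$.

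For all large $n$ of a suitable parity, there is an interval $I_n$ to the right of $t_0$ on which $w$ is affine and $(-\lambda)^n\sigma\circ w$ ranges over $\sigma(w(J))$. These intervals shrink to $t_0$. By \eqref{eq:diag}, the segments $L_+^i(w(I_n))$, $0\le i\le n$, stay close to $\overline{Xw(t_0)}$, hence in $\{x>0\}$, and the last one converges to $w(J)$. So $L^{n+N}(w(I_n))$ converges to $w(I)$, and it meets $\{\sigma=0,\ x>0\}$ for large $n$. Thus $I$ contains infinitely many $t$ with $w(t)$ homoclinic, while each orbit accounts for finitely many of them.
\end{proof}

\section{Homoclinic points in the border case}\label{sec:geom}

All intersections will be detected in the wedge
\[
\cW=L(\cQ_2)=\{y\le0,\ x\ge1+ay/b\}.
\]
Its boundary consists of a horizontal ray from $O^1$ and a \emph{slanted ray} from $O^1$ through $G$. The rest of the lower half-plane lies in $L(\cQ_3)=\{y\le0,\ x\le1+ay/b\}$. Note that
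\begin{equation}\label{eq:etaW}
\eta\ge\frac{\mu}{1+\mu}-\frac y\lambda>0\quad\text{on }\cW .
\end{equation}

\subsection{Teeth of the stable manifold}

Let $D$ be the point of $\overline{VV^1}$ with $\eta=0$. For $n\ge1$, the point $D^{-n}=L_-^{-n}(D)$ lies in $\cQ_3$ and has $x<0$ and $\eta=0$. Let $\cB_0$ be the triangle $D^{-1}VD$. It lies in $\{y<0,\ \sigma\le0\}$, and its part in $\{x\ge0\}$ is $\{x\ge0,\ \sigma\le0,\ \eta\ge0\}$.

The arc $\zeta=\overline{D^{-1}V}\cup\overline{VD}$ is mapped by $L$ onto $\overline{DD^1}\subset\overline{XV}$. So $\zeta\subset W^s_X$, and $\zeta\cap\{\eta>0\}$ meets each orbit at most once. Put
\[
\cB_n=L_-^{-n}(\cB_0),\qquad V_n=L_-^{-n}(V).
\]

\begin{lem}\label{lem:B}
For $n\ge1$ we have $\cB_n\cap L(\cQ_3)\subset\{x<0\}$.
\end{lem}

\begin{proof}
For $n=1$ this holds because $\cB_0\subset\{y<0\}$. Let $n\ge2$ be the first index for which it fails. The convex set $\cB_n\cap L(\cQ_3)$ contains $D^{-n}$, so it contains a point $A=(0,y)\in\overline{OG}$. Then $A^1=(1+y,0)$ lies in $\cB_{n-1}\cap L(\cQ_3)$, whence $-b/a\le y<-1$.

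Next, $A^2\in\cB_{n-2}\cap L(\cQ_3)$ lies on the slanted ray, and $x(A^2)=1+a(1+y)\ge1+a-b>0$. So $n=2$ and $A^2\in\cB_0\cap\overline{O^1G}$. But $\sigma(O^1)>0$, and $\sigma(G)>0$ because $y(G)<-1$. This contradicts $\sigma\le0$ on $\cB_0$.
\end{proof}

In the coordinates $(\xi,\eta)$, the triangles $\cB_{2m}$ stand side by side on the positive $\xi$-axis, and they grow thinner and taller as they approach $\xi=0$. They are pairwise disjoint in $\{\eta>0\}$. We define the \emph{teeth}
\[
\cS_0=\cB_0,\qquad \cS_m=\cB_{2m}\cap\{x\le0\}\quad(m\ge1),
\]
and put $\cS_m^\circ=\cS_m\cap\Int\cB_{2m}$. The \emph{flanks} of $\cS_m$ are its intersections with the two sides of $\cB_{2m}$ that end at $V_{2m}$. Let $\Sigma$ be the union of all flanks.

Every tooth lies in $\{y<0,\ x<1/2\}$, and
\begin{equation}\label{eq:box}
0<\xi\le\lambda\,\xi(V_{2m}),\qquad 0\le\eta\le\eta(V_{2m})\qquad\text{on }\cS_m .
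\end{equation}
For $m\ge1$ and $A\in\cS_m$, Lemma \ref{lem:B} gives
\begin{equation}\label{eq:real}
A^i=L_-^i(A)\quad(0\le i\le2m),\qquad x(A^i)<0\quad(1\le i<2m).
\end{equation}
In particular $A^2\in\cS_{m-1}$, and $y(A)<-1$ if $x(A)=0$. Also, $L^{2m}$ maps the flanks of $\cS_m$ into $\zeta$, so $\Sigma\subset W^s_X$.

\begin{lem}\label{lem:mark}
Every homoclinic orbit meets $\Sigma\cap\cW$.
\end{lem}

\begin{proof}
The orbit has a point with $x<0$, since $L_+$ has no homoclinic orbits. Let $A^{-1}$ be the last such point. Then $\sigma(A)=0$ and $y(A)<0\le x(A)$, so $A\in\overline{VV^1}$. Let $n\ge0$ be minimal with $x(A^{-n-2})\ge0$. Then $A^{-n-1}\in\cQ_2$, so $A^{-n}=L_-^{-n}(A)$ lies in $\cW$. It has $\eta>0$, and it has $x<0$ if $n\ge1$. Hence it lies on a flank of $\cS_{\lfloor n/2\rfloor}$.
\end{proof}

\subsection{A convex set for the unstable manifold}

The affine map $F=L_-\circ L_+$ agrees with $L^2$ on
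\[
\cW^-=F^{-1}(\cW)=\{x\ge0,\ y\le ax-1\}.
\]
It sends the vertical side of $\cW^-$ to the slanted ray, and it agrees with $L_-^2$ on the $y$-axis. Put $Z_j=F^j(Z)$. Then $Z_{-1}=Z^{-2}\in\partial\cW^-$, $Z_0\in\Int\cW^-$, and
\begin{equation}\label{eq:edge}
Z_0-Z_{-1}=\frac\kappa\lambda\,(1,-\mu).
\end{equation}

Let $k\in\{1,2,\dots,\infty\}$ be maximal such that $Z_j\in\Int\cW$ for $1\le j\le k$. If $k<\infty$, let $T$ be the point of $\overline{Z_kZ_{k+1}}$ on $\partial\cW$, and let $\Lambda$ be the polygonal line $Z_0Z_1\dots Z_kT$. If $k=\infty$, let $\Lambda=Z_0Z_1Z_2\dots$. Since $F^{-1}(\Lambda)\subset\cW^-$, induction shows that $\Lambda$ is an arc of $W^u_X$ and that $Z_j=Z^{2j}$ for $j\le k$. In particular, $\Lambda$ is simple. The function $\ell_j=\tau\circ F^{-j-1}$ vanishes on the line $Z_jZ_{j+1}$ and is positive on its right.

\begin{lem}\label{lem:convex}
If $k<\infty$, then $\Lambda$ cuts off from $\cW$ the convex polygon $\cK_0=\cW\cap\{\ell_0,\dots,\ell_k\ge0\}$, and $k\le\max(3,2\pi/a)$.
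\end{lem}

\begin{proof}
Since $\tau(Z_1)=2a\kappa>0$, the line $Z_{-1}Z_0Z_1$ turns right. As $F$ preserves orientation, $\Lambda$ turns right at every vertex. It leaves $Z$ downwards, so the bounded region that it cuts off lies on its right. All angles of this simple polygon are less than $\pi$, so it is convex, and the $k$ turns of $\Lambda$ add up to less than $2\pi$.

The vectors $v_j=Z_{j+1}-Z_j$ satisfy $v_{j+1}=(2b-a^2)v_j-b^2v_{j-1}$. If $a^2\ge2b$, any two consecutive turns add up to at least $\pi$, so $k\le3$. Otherwise, in suitable linear coordinates, $DF$ is $b$ times the rotation by the angle $\omega\in(0,\pi/2)$ with
\begin{equation}\label{eq:omega}
2\sin(\omega/2)=a/\sqrt b .
\end{equation}
Then $ka<k\omega<2\pi$.
\end{proof}

We distinguish two cases.

In the \emph{narrow case}, $k=\infty$ or $x(Z_k)>0$. Then $\Lambda\subset\{x>0\}$, and if $T$ exists it lies on $\overline{O^1Z}$, because $\tau(T)\ge0$. We let $\cK$ be the convex hull of $\Lambda\cup\{O^1\}$.

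In the \emph{wide case}, $k<\infty$ and $x(Z_k)\le0$. We put $\cK=\cK_0$. The edge $\overline{Z_{k-1}Z_k}$ meets the $y$-axis at a point $R$, which lies below $G$. If $y(R)\le-1$, then $T=R^2=L_-^2(R)$ is on the slanted ray. Otherwise $T$ is on the $x$-axis. The polygon $\Omega=OZ_0\dots Z_{k-1}R$ is convex, by the argument of Lemma \ref{lem:convex} applied to $\cQ_4$.

Let $\cN=\cW^-\cap\{y\ge0,\ \tau\ge0\}$. This is the triangle with vertices $Z_{-1}$, $Z_0$ and $(1/a,0)$.

\begin{lem}\label{lem:trap}
$W^u_X\cap\cW\subset\cK$.
\end{lem}

\begin{proof}
A backward orbit in $W^u_X$ visits $\cW$ finitely often. So let $A\in W^u_X\cap\cW$, and assume that all earlier visits of its orbit to $\cW$ are in $\cK$. We have $A=F(B)$ with $B=A^{-2}\in\cW^-$. There are three possibilities:
\begin{enumerate}
\item[(i)] $y(B)\ge0$, so $B\in\cN$;
\item[(ii)] $B\in\cW$, so $B\in\cK$;
\item[(iii)] $B^{-1}\in\cQ_3$, so $B$ lies in the triangle $OO^1G$.
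\end{enumerate}
An orbit can enter $\cQ_3$ only from $\cQ_2$. So in (iii) an earlier point lies in $\cW\cap\cQ_3$, hence in $\cK$, and the case is wide.

In the wide case, $\tau,\ell_0,\dots,\ell_{k-1}$ are nonnegative on $\cK\cup\Omega$. Hence $F$ maps $(\cK\cup\Omega)\cap\cW^-$ into $\cK$. This settles (ii) and (iii). It also shows that $F(1/a,0)\in\cK$, so $F(\cN)\subset\cK$.

In the narrow case, note that $F$ sends the points of $\cW^-$ with $y=ax-1$ and $\tau\ge0$ into $\overline{O^1Z}\subset\cK$. So again $F(\cN)\subset\cK$. In (ii), $B$ lies in the intersection of $\cW^-$ with the convex hull of $O^1,Z_0,\dots,Z_n$, for some finite $n\le k$. Each vertex of this intersection lies on $y=ax-1$, or is $O^1$ and lies in $\cN$, or is a point $Z_j$ with $j<k$. All of these are mapped into $\cK$.
\end{proof}

The first part of the next lemma is where the contraction of area is used.

\begin{lem}\label{lem:wide}
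In the wide case the following hold.
\begin{enumerate}
\item $\xi(R)>0$.
\item Let $T$ be on the slanted ray, and let $A\in\overline{O^1T}\setminus\{T\}$ lie in $\cS_m$. Then either $T\in\cS_0^\circ$, or the point $L_-^{-2}(A)\in\cS_{m+1}$ lies in $\overline{GR}\cap\Int\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $y(R)\le y(H)$. Then $T=R^2$ and $x(T)=1+a(1+y(R))\le-1/\kappa$, while $\overline{GR}$ has length at least $\lambda^2/(a\kappa)$. So the triangle $RTG\subset\cK\cap\cQ_3$ has area at least $\lambda^2/(2a\kappa^2)>1/(2a)$. The set $\cK$ also contains all of $\Omega$ except the triangle $OO^1G$, whose area is $b/(2a)$. Thus $\cK$ has larger area than $\Omega$.

On the other hand, $F^{-1}(\cK)$ is the polygon $O^{-1}Z_{-1}Z_0\dots Z_{k-1}R$. It arises from $\Omega$ by removing the triangle with vertices $O,O^{-1},(1/a,0)$, of area $1/(2a)$, and adding $\cN$, of area $\mu\kappa^2/(2a\lambda)<1/(2a)$. Since $\det DF=b^2<1$, the area of $\cK$ is smaller than that of $\Omega$. This is a contradiction.

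(2) If $x(T)\ge0$, then $x(A)>0$ and $m=0$. From $\sigma(O^1)>0\ge\sigma(A)$ we get $\sigma(T)<0$, so $T\in\cS_0^\circ$.

If $x(T)<0$, then $G\in\cK$, and $\cK$ has points on both sides of the $y$-axis. So the open segment from $G$ to $R$ lies in $\Int\cK$. The point $L_-^{-2}(A)$ lies on $\overline{O^{-1}R}\setminus\{R\}$, and by Lemma \ref{lem:B} it does not lie on $\overline{OG}$.
\end{proof}

\subsection{Existence of homoclinic points}

\begin{lem}\label{lem:push}
If $\cK$ meets a tooth, then $\Lambda$ meets $\Sigma$. If $\cK$ meets some $\cS_m^\circ$, then there is a crossing.
\end{lem}

\begin{proof}
Let $\cA_m=\cS_m$ for the first claim and $\cA_m=\cS_m^\circ$ for the second. We first show that $\Lambda$ meets some $\cA_m$.

In the narrow case $\cK$ can meet only $\cA_0$. On $\cK$ this set is given by $\sigma\le0$, respectively $\sigma<0$. As $\sigma(O^1)>0$, it meets $\Lambda$.

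In the wide case, suppose that $\Lambda$ misses every $\cA_m$. The set $\cA_m$ is convex, lies in $\{y<0\}$, and has points outside $\cW$ by \eqref{eq:etaW}. So if it meets $\cK$, it meets $\partial\cK$ at a point of the slanted ray other than $T$. By Lemma \ref{lem:wide}(2), $\cA_{m+1}$ then meets $\overline{GR}\cap\cK$. By induction, $\overline{GR}$ meets all later teeth. This contradicts \eqref{eq:box}, since $\xi\ge\xi(R)>0$ on $\overline{GR}$.

So let $\Lambda$ meet $\cA_m$. Put $\Lambda'=\Lambda$ if $m=0$, and $\Lambda'=\Lambda\cap\{x\le0\}$ if $m\ge1$. This is a connected subset of $\{\eta>0\}$.

Suppose that $\Lambda'\not\subset\cB_{2m}$. Then $\Lambda'$ meets a flank. For the second claim, $\Lambda'$ contains an arc that passes through the flanks from the outside of $\cB_{2m}$ to its interior. We may take this arc arbitrarily close to $\cS_m$. Then $L^{2m}=L_-^{2m}$ on it by \eqref{eq:real}, and its image passes from one side of $\zeta$ to the other.

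Suppose that $\Lambda'\subset\cB_{2m}$. Then $m\ge1$ and $R\in\cS_m$, so $y(R)<-1$ and $T=R^2\in\cS_{m-1}$. Hence $T\notin\Lambda'$, which forces $x(T)>0$ and $m=1$. Now $\Lambda$ runs from $Z\notin\cB_0$ to $T\in\cB_0$, so it meets $\zeta$. For the second claim, $L^2(\Lambda')$ prolongs $\Lambda$ beyond $T$, inside $\{\eta>0\}$, to a point of $\Int\cB_0$. This gives a crossing.
\end{proof}

\begin{theorem}\label{thm:crit}
For $(a,b)\in\Pi$ with $a+b>1$, the following are equivalent:
\begin{enumerate}
\item $(a,b)\in\cH$;
\item $\cK$ meets a tooth;
\item $k\le\max(3,2\pi/a)$, and $\overline{Z_{k-1}Z_k}\cup\overline{Z_kT}$ meets $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:mark} and \ref{lem:trap} show that (1) implies (2), and clearly (3) implies (1). If (2) holds, $\Lambda$ meets $\Sigma$ by Lemma \ref{lem:push}. On $\Int\cW^-$ we have $x>0$ and $\sigma>0$, so this convex set misses all teeth. It contains $Z_j$ for $0\le j<k$. Hence $k<\infty$, and only the last two edges of $\Lambda$ can meet $\Sigma$. Lemma \ref{lem:convex} bounds $k$.
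\end{proof}

Only finitely many teeth have to be tested. Let $m_0$ be the least $m$ with $\eta(V_{2m})\ge\eta(H)$ and $\lambda^{2m-1}\ge2$.

\begin{lem}\label{lem:depth}
If $\cK\cap\cQ_3$ contains a point with $\xi\le\xi(V_{2m_0})$, then there is a crossing. This applies in particular if $\cK$ meets $\cS_m$ for some $m>m_0$.
\end{lem}

\begin{proof}
The case is wide. If $x(T)\le0$, then $G\in\cK$. If $x(T)>0$, then $L_-^2(R)$ lies on the line $O^1G$ to the right of $G$, so $\xi(R)>\xi(G)/\lambda^2$. In both cases, by \eqref{eq:values}, $\cK\cap\cQ_3$ has a point with $\xi>\xi(V)/(2\lambda)\ge\xi(V_{2m_0})$. By convexity it has a point $A$ with $\xi(A)=\xi(V_{2m_0})$. By \eqref{eq:x} and \eqref{eq:etaW}, $0<\eta(A)<\eta(H)\le\eta(V_{2m_0})$. So $A\in\cS^\circ_{m_0}$, and Lemma \ref{lem:push} applies.
\end{proof}

\begin{lem}\label{lem:limit}\mbox{}
\begin{enumerate}
\item The numbers $k$, $m_0$ and $1/(\lambda-1)$ are bounded on $\cH\cap\{a\ge\eps\}$.
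\item Let $p_i\in\cH$ converge to a parameter $p\in\Pi$ without a crossing. Along a subsequence there are numbers $t_i\to t\ne0$ such that $w(t_i)\in\overline{XV}$ for the parameter $p_i$.
\item The set $\cH$ is closed in $\Pi$, and every point of $\partial\cH$ is touching.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Theorem \ref{thm:crit} bounds $k$, and $\mu(\mu+\eps)<1$ keeps $\mu$ away from $1$. For $\lambda\le2$, \eqref{eq:edge} then bounds the length of $\Lambda$ by a constant times $\lambda-1$. Since $\Lambda$ joins $Z\in\{x>1\}$ to $\Sigma\subset\{x<1/2\}$, the number $\lambda-1$ is bounded below. Now \eqref{eq:values} bounds $m_0$.

(2) By (1), $\lambda>1$ at $p$. For the parameter $p_i$, choose a point $w(s_i)\in\Lambda$ on a flank of a tooth $\cS_{m_i}$. As $k$ is bounded, we may assume that $s_i\to s>0$. If the $m_i$ were unbounded, then for the parameter $p$ we would have $w(s)\in\cW\cap\cQ_3$ and $\xi(w(s))=0$. Lemmas \ref{lem:trap} and \ref{lem:depth} would give a crossing. So we may assume that $m_i=m$, and we take $t_i=(-\lambda(p_i))^{2m+1}s_i$.

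(3) In (2), the point $w(t)$ is homoclinic for $p$. Together with Lemma \ref{lem:cross}, this proves both claims.
\end{proof}

\subsection{Touching parameters}

By Lemma \ref{lem:limit}(3), the next statement contains \cite[Theorem 1.1]{K1}.

\begin{theorem}\label{thm:touch}
At every touching parameter, one of \textup{(K1)--(K4)} holds. Moreover, on each homoclinic orbit all points with $x\le0$ occur among $2k+2m_0+5$ consecutive iterates.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:push}, $\cK$ misses every $\cS_m^\circ$, so $\Int\cK$ misses every tooth. By Lemmas \ref{lem:mark} and \ref{lem:trap}, every homoclinic orbit meets $\cK\cap\Sigma$.

In the narrow case, $\sigma\ge0$ on $\cK$, and $\sigma>0$ at $O^1,Z_0,\dots,Z_{k-1}$. So $\cK\cap\Sigma=\{Z_k\}$ and (K1) holds.

In the wide case, Lemma \ref{lem:wide}(2) shows that $\cK$ meets the teeth only along $\Lambda$. Call a point \emph{special} if it is an iterate of $Z$ or of $V$.

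We claim that if $T\in\cS_m$, then $T$ is special. Suppose not. Then $T=R^2$, $R\ne Z_k$ and $T\ne V_{2m}$. Also $R\in\cS_{m+1}$, so \eqref{eq:real} gives $x(T)<0$ if $m\ge1$. Let $\varphi$ be an affine function that vanishes on the flank through $T$ and is negative on $\Int\cB_{2m}$. Near $T$ the set $\cS_m^\circ$ is $\{\varphi<0\}$. Near $R$ the set $\cS^\circ_{m+1}$ is $\{\varphi\circ L_-^2<0,\ x\le0\}$.

Put $v=Z_k-Z_{k-1}$, so that $x(v)<0$. The set $\cK$ contains short segments from $T$ in the directions $-DF\,v$ and $(a,b)$, and one from $R$ in the direction $v$. Hence $D\varphi$ is nonnegative on each of the three terms of the identity
\[
DL_-^2\,v+(-DF\,v)+2a|x(v)|\,(a,b)=0 .
\]
It therefore vanishes on all three. But $DF\,v$ and $(a,b)=DF(0,1)$ are independent. This proves the claim.

Next, let $A\in\Lambda\cap\cS_m$ with $m\ge1$ and $x(A)=0$. Then $A^2\in\cS_{m-1}$ lies on the slanted ray, and it lies in $\cK$ by Lemma \ref{lem:trap}. So $A^2=T$, and $A$ is special.

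It follows that a nonspecial point of $\cK\cap\Sigma$ is interior both to an edge of $\Lambda$ and to a flank of some $\cS_m$. The convex polygons $\cK$ and $\cS_m$ have disjoint interiors, so this edge and this flank overlap in a segment. Its endpoints must be special. Its image under $L^{2m}$ lies in $\zeta\cap\{\eta>0\}$, and so it joins $V$ to the unique iterate of $Z$ in that set. Thus (K4) holds if there is a nonspecial homoclinic point, and one of (K1)--(K3) holds otherwise.

Finally, by Lemma \ref{lem:depth}, each homoclinic orbit has a point $A\in\Lambda$ on a flank of $\cS_m$ with $m\le m_0$. Then $A^{-2k-2}\in\overline{XZ}$ and $A^{2m}\in\zeta$. Hence $x(A^i)>0$ for $i\le-2k-4$ and for $i\ge2m_0+2$.
\end{proof}

\section{Tangency curves in the parameter space}\label{sec:alg}

\subsection{The tangency polynomials}

We use the coordinates $\lambda$ and $\theta=\mu/\lambda\in(0,1)$, so that $a=(1-\theta)\lambda$ and $b=\theta\lambda^2$. A \emph{word} is a sequence $e=(e_0,\dots,e_{N-1})\in\{\pm1\}^N$ with $e_{N-1}=1$. It determines polynomials $u_i,f_e\in\mathbb Z[\lambda,\theta]$ by $u_{-1}=0$, $u_0=1$ and
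\begin{align*}
u_{i+1}&=1-\theta\lambda+e_i(1-\theta)\lambda u_i+\theta\lambda^2u_{i-1}\qquad(0\le i<N),\\
\lambda f_e&=(1+\lambda)(u_N-\theta\lambda u_{N-1})-(1-\theta\lambda).
\end{align*}
For $i\ge0$ we have $u_i(0,\theta)=1$ and $\deg_\lambda u_i\le i$. It follows that $f_e$ is a polynomial, that $\deg_\lambda f_e\le N$, and that $f_e(0,\theta)=2-2\theta$.

Suppose that $Z$ is homoclinic. Let $N-1$ be the last index with $x(Z^{N-1})<0$. Put $e_i=1$ if $x(Z^i)<0$, and $e_i=-1$ otherwise. Then
\begin{equation}\label{eq:fZ}
u_i=(1-\mu)\,x(Z^i),\qquad \lambda f_e(\lambda,\theta)=(1+\lambda)(1-\mu)\,\sigma(Z^N),
\end{equation}
and $\sigma(Z^N)=0$.

Suppose that $V$ is homoclinic. Let $N\ge1$ be the last index with $x(V^{-N})<0$. Put $e_i=1$ if $x(V^{-i-1})<0$, and $e_i=-1$ otherwise. The numbers $z_i=-b\,x(V^{-i-1})$ satisfy
\[
z_{-1}=0,\qquad z_0=\frac{\lambda}{1+\lambda},\qquad z_{i+1}=1-e_i\frac ab\,z_i+\frac1b\,z_{i-1}.
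\]
This is the recurrence for $x(Z^i)$ with $(\lambda,\mu)$ replaced by $(\tilde\lambda,\tilde\mu)=(-1/\mu,-1/\lambda)$. The replacement does not change $\theta$. Writing $\iota(\lambda,\theta)=(-1/(\theta\lambda),\theta)$, we obtain
\begin{equation}\label{eq:fV}
u_i\circ\iota=(1-\tilde\mu)z_i,\qquad
\tilde\lambda\,(f_e\circ\iota)=(1+\tilde\lambda)(1-\tilde\mu)\,\mu\,\tau(V^{-N}),
\end{equation}
and $\tau(V^{-N})=0$.

\begin{lem}\label{lem:poly}
Let $e,e'$ be words of lengths $N,N'$. In $(\mathbb R\setminus\{0\})\times(0,1)$, the polynomial $f_e$ has only finitely many zeros in common with each of
\[
\partial_\lambda f_e,\qquad u_0,\dots,u_{N-1},\qquad f_{e'}\circ\iota .
\]
\end{lem}

\begin{proof}
At $\theta=0$ we have $u_i=1\pm\lambda\pm\dots\pm\lambda^i$ and $u_N=1+\lambda u_{N-1}$. So
\[
f_e(\lambda,0)=1+(1+\lambda)\,u_{N-1}(\lambda,0).
\]
This polynomial has degree $N$, leading coefficient $\pm1$ and constant term $2$, and its other coefficients are even. By Eisenstein's criterion it is irreducible over $\mathbb Q$. The degree of $f_e$ in $\lambda$ does not drop at $\theta=0$, so by Gauss's lemma $f_e$ is irreducible in $\mathbb Q(\theta)[\lambda]$. It is therefore coprime to the nonzero polynomials $\partial_\lambda f_e,u_0,\dots,u_{N-1}$, which have smaller degree.

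The polynomial $g=(\theta\lambda)^{N'}\,(f_{e'}\circ\iota)$ satisfies $g(\lambda,0)=\pm1$. Suppose that $f_e$ divides $g$ in $\mathbb Q(\theta)[\lambda]$. The leading coefficient of $f_e$ is nonzero at $\theta=0$, so the quotient has no pole there. Then $f_e(\lambda,0)$ divides $\pm1$, which is false. So $f_e$ is coprime to $g$ as well.

By B\'ezout's identity, in each case the common zeros involve only finitely many values of $\theta$. For each of them $f_e(\cdot,\theta)$ has finitely many roots, since $f_e(0,\theta)\ne0$.
\end{proof}

\subsection{Proof of the main theorem}

Let $\cX$ be the set of touching parameters at which at least one of the following holds:
\begin{itemize}
\item both $Z$ and $V$ are homoclinic;
\item $Z$ is homoclinic with word $e$, and one of $\partial_\lambda f_e,u_0,\dots,u_{N-1}$ vanishes at $(\lambda,\theta)$;
\item $V$ is homoclinic with word $e$, and one of these polynomials vanishes at $\iota(\lambda,\theta)$.
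\end{itemize}
We have $x(Z^{-1})=x(V)=0$. So by Theorem \ref{thm:touch} and Lemma \ref{lem:limit}(1), only finitely many words occur at touching parameters with $a\ge\eps$. By Lemma \ref{lem:poly}, the set $\cX\cap\{a\ge\eps\}$ is finite.

\begin{lem}\label{lem:local}
Let $p\notin\cX$ be touching. Then statement \textup{(3)} of Theorem \ref{thm:main} holds at $p$. Moreover, $p\in\partial\cH$, and $\partial\cH$ is a smooth curve near $p$.
\end{lem}

\begin{proof}
The first claim follows from Theorem \ref{thm:touch}, since $Z$ and $V$ are not both homoclinic.

Suppose that $Z$ is homoclinic, with word $e$. By \eqref{eq:fZ} and $Z^N\ne V$, the only point of its orbit on the $y$-axis is $Z^{-1}$. So for all parameters near $p$, formula \eqref{eq:fZ} holds with the same word. Moreover, a short arc $\chi\subset W^u_X$ around $Z^N$, of fixed length in the parameter $t$, consists of two segments in $\{x>0\}$. They meet at $Z^N$ and vary continuously.

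At $p$, the function $\sigma$ vanishes on $\chi$ only at $Z^N$, and it does not change sign. So for one choice of sign, $\pm\sigma$ increases strictly along both segments away from $Z^N$. This persists near $p$. Hence $\chi$ meets $\{\sigma=0\}$ if and only if $\pm f_e\le0$, and in that case the parameter is in $\cH$.

Conversely, let $p_i\in\cH$ tend to $p$, and take $t_i\to t$ from Lemma \ref{lem:limit}(2). At $p$ we have $w(t)=Z^{N+n}$ for some $n\ge0$. For large $i$, the $n$th preimage of $w(t_i)$ lies on $\chi$, and its first $n$ iterates have $x>0$. So it has $\sigma=0$. It follows that $\cH$ coincides with $\{\pm f_e\le0\}$ near $p$. Since $\partial_\lambda f_e\ne0$ at $p$, the remaining claims follow.

Suppose now that $V$ is homoclinic. Then $V^{-N}$ is an interior point of $\overline{ZZ^1}\subset W^u_X\cap\{\tau=0\}$. By \eqref{eq:fV}, none of $V^{-1},\dots,V^{-N}$ is on the $y$-axis. So a short arc $\chi\subset W^s_X$ around $V^{-N}$ consists of two segments which meet at $V^{-N}$ and vary continuously. As before, for one choice of sign, $\chi$ meets $\overline{ZZ^1}$ if and only if $\pm f_e\circ\iota\le0$. In the converse step $w(t)=V^n$ for some $n\ge0$, and for large $i$ the $(n+N)$th preimage of $w(t_i)$ lies on $\chi\cap\overline{ZZ^1}$. The conclusion is the same, because $\iota$ is a diffeomorphism.
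\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(a,b)\notin\cX$. Statement (1) implies that the parameter is touching, by Lemma \ref{lem:limit}(3). So does (2), by Lemma \ref{lem:cross}. At a touching parameter, (1) and (3) hold by Lemma \ref{lem:local}. Finally, (3) implies (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Closedness is Lemma \ref{lem:limit}(3). In $\Pi\cap\{a>\eps\}$, the boundary $\partial\cH$ lies in a finite union $\Gamma$ of curves $f_e=0$ and $f_e\circ\iota=0$. The set $\Gamma$ is semialgebraic and has dimension at most one. After removing finitely many points, including those of $\cX$, it becomes a finite disjoint union of smooth arcs, each open in $\Gamma$. In each arc $\partial\cH$ is closed, and it is open by Lemma \ref{lem:local}. So each arc is contained in $\partial\cH$ or disjoint from it.
\end{proof}

\section{The boundary near $(0,1)$}\label{sec:asym}

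\subsection{Asymptotic shape}

Throughout this section $a$ is small. Put
\[
\gamma=\frac{1-b}a\in(0,1),\qquad \alpha=\frac2{a(1+\gamma^2)},\qquad
\nu=\frac\kappa\lambda=\frac{1-\gamma}{1+\gamma}\cdot\frac{1+\lambda}{b+\lambda},
\]
and let $c_1=(\lambda+b\mu)/2$. The fixed point of $F$ is
\[
P=\frac{\bigl(1+a-b,\ b(1-a-b)\bigr)}{a^2+(1-b)^2}.
\]
Substitution gives
\[
\xi(P)=\frac\alpha\nu,\qquad \xi(Z_0)-\xi(P)=\alpha\nu c_1,\qquad \xi(Z_0)-\xi(Z_{-1})=\frac{a\nu}\lambda .
\]
The eigenvalues of $DF$ are $be^{\pm i\omega}$, with $\omega$ as in \eqref{eq:omega}. Hence
\begin{equation}\label{eq:exact}
\xi(Z_j)=\alpha\bigl(\nu^{-1}+\nu\rho\, b^j\cos(j\omega+\psi)\bigr),
\end{equation}
where $\rho e^{i\psi}=c_1+ic_2$ and $c_2\sin\omega=c_1(b-\cos\omega)-\mu a/\alpha$. Uniformly in $\gamma$, we have
\begin{equation}\label{eq:exp}
\begin{gathered}
c_1=1+\frac{a^2}8+O(a\gamma+a^4),\qquad c_2=-\gamma+O(a\gamma+a^2),\\
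\nu=\frac{1-\gamma}{1+\gamma}\bigl(1+O(a\gamma)\bigr).
\end{gathered}
\end{equation}

Let $s=\log\lambda/\log(1/\mu)\in(0,1)$ and $E(\eta)=\xi(V)\,(\eta(V)/\eta)^s$. By \eqref{eq:diag} and \eqref{eq:box},
\begin{equation}\label{eq:env}
\xi(V_{2m})=E(\eta(V_{2m})),\qquad \xi\le\lambda E(\eta)\ \text{ on }\cS_m\cap\{\eta>0\}.
\end{equation}

\begin{lem}\label{lem:apriori}
On $\cH$ we have $1-b=O(a^3)$ as $a\to0$.
\end{lem}

\begin{proof}
Let $A\in\Lambda\cap\Sigma$. From $\rho\le c_1+|c_2|$, \eqref{eq:exp} and \eqref{eq:exact} we get
\begin{equation}\label{eq:lower}
\nu^2\rho\le(1-\gamma)^2\bigl(1+O(a^2)\bigr),\qquad \xi(A)\ge\frac\alpha\nu\,(1-\nu^2\rho).
\end{equation}
Since $\eta(V)=O(a)$, \eqref{eq:etaW} shows that $\cS_0$ misses $\cW$. So $A\in\cW\cap\cQ_3$, which gives $\xi(A)\le\xi(G)=1/(a\nu)$ and $\eta(A)\ge\mu/a$. The first inequality and \eqref{eq:lower} yield $1+\gamma\le2(1-\gamma)(1+O(a^2))$. Hence $\gamma<1/2$.

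Consequently $\xi(V)=O(1/a)$, and
\[
1-s=\frac{\log(1/b)}{\log(1/\mu)}\le\frac{1-b}{b(1-\mu)}=\frac{(1+\lambda)\gamma}{b(1+\gamma)}\le\min\Bigl(3\gamma,\frac34\Bigr).
\]
Now \eqref{eq:lower} gives $a\xi(A)\ge\gamma-O(a^2)$, while \eqref{eq:env} gives $a\xi(A)=O(a^{2s})$. So $\gamma=O(a^{2s})$. As $s\ge1/4$, we get $\gamma=O(a^{1/2})$. Then $a^{2s}\le a^{2-6\gamma}=O(a^2)$, and so $\gamma=O(a^2)$.
\end{proof}

From now on, assume that $\beta=(1-b)/a^3$ is bounded by a fixed constant. Then $\log\lambda$ and $-\log\mu$ are both $a/2+O(a^3)$, and $s=1-O(a^2)$. By \eqref{eq:values},
\begin{equation}\label{eq:sizes}
\xi(V)=\frac2a+O(1),\quad \eta(H)=\frac2a+O(1),\quad \frac{\eta(H)}{\eta(V)}=\frac8{a^2}\bigl(1+O(a^2)\bigr).
\end{equation}
Therefore
\begin{equation}\label{eq:quarter}
E(\eta)=\frac a4+O(a^2)\quad\text{whenever }\eta=\eta(H)+O(1).
\end{equation}

\begin{lem}\label{lem:fine}
For integers $j=\pi/a+d$ with $d$ bounded,
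\[
\xi(Z_j)=a\Bigl(2(\pi+4)\beta+d^2-\frac14\Bigr)+O(a^2),\qquad x(Z_j)=-d-\frac12+O(a).
\]
The case is wide, and $|k-\pi/a|\le\frac12+O(a)$.
\end{lem}

\begin{proof}
We have $\gamma=\beta a^2$, $\omega=a+O(a^3)$ and $\psi=O(a^2)$. Up to errors $O(a^3)$,
\[
\nu=1-2\gamma,\quad \rho=1+\frac{a^2}8,\quad b^j=1-\pi\gamma,\quad \cos(j\omega+\psi)=-1+\frac{a^2d^2}2 .
\]
Inserting these in \eqref{eq:exact} gives the first formula. The second follows from it and the identity
\begin{equation}\label{eq:xiF}
\xi\circ F=\lambda^2\xi-2a\lambda x .
\end{equation}

The matrix $DF$ is the clockwise rotation by $a$, up to $O(a^2)$. So for $0\le j\le4/a$, \eqref{eq:edge} gives
\begin{align*}
Z_{j+1}-Z_j&=(\cos ja-\sin ja,\ -\cos ja-\sin ja)+O(a),\\
aZ_j&=(1+\cos ja+\sin ja,\ -1+\cos ja-\sin ja)+O(a).
\end{align*}
Thus $y(Z_j)<0$ for $1\le j\le4/a$, by the first line if $ja\le2$ and by the second otherwise. The first $j$ with $x(Z_j)\le0$ is $\pi/a+O(1)$. This index is $k$, because $Z_{j+1}\in\Int\cW$ if and only if $x(Z_j)>0$ and $y(Z_{j+1})<0$. The last claim now follows from $x(Z_{k-1})>0\ge x(Z_k)$.
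\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}\textup{(1)}]
By Lemma \ref{lem:apriori}, we may assume that $\beta$ is bounded. Lemma \ref{lem:fine} gives
\[
\xi(Z_k)=\frac a4+2(\pi+4)\,a\bigl(\beta-\Phi(a)\bigr)+O(a^2).
\]
On the last two edges of $\Lambda$ it also gives $\xi\ge\xi(Z_k)-O(a^2)$ and, with \eqref{eq:x}, $\eta=\eta(H)+O(1)$. If $(a,b)\in\cH$, one of these edges meets a tooth. Then \eqref{eq:env} and \eqref{eq:quarter} imply $\beta\le\Phi(a)+O(a)$.

Conversely, let $m$ be least with $\eta(V_{2m})\ge\eta(H)$. Then $\eta(V_{2m})=\eta(H)+O(1)$, so $\xi(V_{2m})=a/4+O(a^2)$. In particular $\lambda^{2m-1}\ge2$, so $m=m_0$. If $\beta<\Phi(a)-Ca$ with $C$ large, then $\xi(Z_k)\le\xi(V_{2m_0})$, and Lemma \ref{lem:depth} gives a crossing.

It follows that the bounded function $a\mapsto\sup\{\beta:(a,b)\in\partial\cH\}$ has no limit as $a\to0$. So $\partial\cH$ is not semialgebraic.
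\end{proof}

\subsection{Intersections along a segment}

We look for parameters at which an edge of $\Lambda$ is parallel to a flank, and then slide one onto the other.

\begin{proof}[Proof of Theorem \ref{thm:asym}\textup{(2)}]
Put $r_n=(n-\frac12)/\pi$ and $\Theta_n=r_n\log(8r_n^2)$. The differences $\Theta_{n+1}-\Theta_n$ tend to infinity in steps that tend to zero. So their fractional parts lie in $[0.45,0.55]$ infinitely often, and $\|\Theta_n\|\ge1/5$ for infinitely many $n$. Take such an $n$, large, and write $\Theta_n=m+h$ with $m\in\mathbb N$ and $\frac15\le h\le\frac45$.

Let $q=a/\sqrt b$, and consider the parameters with
\[
\Bigl|\frac\pi q-n+\frac12\Bigr|\le n^{-1/2},\qquad \frac1{100}\le\frac{1-b}{q^3}\le1 .
\]
All estimates below are uniform on this set as $n\to\infty$. We have $1/a=1/q+O(a^2)=r_n+O(n^{-1/2})$. By \eqref{eq:sizes},
\[
\frac{\log(\eta(H)/\eta(V))}{\log\mu^{-2}}=\frac1a\log\frac8{a^2}+o(1)=m+h+o(1).
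\]
With \eqref{eq:quarter} and \eqref{eq:x}, this gives
\begin{equation}\label{eq:apex}
\begin{gathered}
\eta(V_{2m})=\eta(H)-2h+o(1),\qquad \xi(V_{2m})=\frac a4+O(a^2),\\
x(V_{2m})=-h+o(1).
\end{gathered}
\end{equation}
In particular $\cS_m=\cB_{2m}\subset\{x<0\}$.

We measure slopes as $d\xi/d\eta$. The flank $\overline{V_{2m}D^{-2m}}$ has slope
\[
-\frac{(\lambda-1)\,\xi(V_{2m})}{(1+\mu)\,\eta(V_{2m})},
\]
which is negative and $O(a^3)$. Put $d=n-\pi/a$. By Lemma \ref{lem:fine} and \eqref{eq:x}, along $\overline{Z_{n-1}Z_n}$ the function $\xi$ changes by $a(2d-1)+O(a^2)$, and $\eta$ changes by $-2+O(a)$. At the two ends of the range of $q$, the slope of this edge therefore has opposite signs and is of order $a^{3/2}$.

Both slopes depend only on $q$. Indeed, in the coordinates $(x,y/\sqrt b)$ we have $DL_\pm=\sqrt b\,\bigl(\begin{smallmatrix}\mp q&1\\1&0\end{smallmatrix}\bigr)$, and the linear parts of $\sigma,\tau,\xi,\eta$ depend only on $q$. So we can fix $q$ such that the edge and the flank are parallel for every $b$ in the range.

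For this $q$ we have $\xi(Z_n)-\xi(Z_{n-1})=O(a^3)$ and $\xi(Z_{n-1})=2(\pi+4)\beta a+o(a)$. Hence $x(Z_{n-1})>0$ by \eqref{eq:xiF}, and Lemma \ref{lem:fine} gives $k=n$. Along the edge, $\eta$ runs from $\eta(H)+o(1)$ to $\eta(H)-2+o(1)$. By \eqref{eq:apex}, the edge has an interior point $B$ with $\eta(B)=\eta(V_{2m})$. The gap
\[
\xi(B)-\xi(V_{2m})=a\Bigl(2(\pi+4)\beta-\frac14+o(1)\Bigr)
\]
is positive at the smallest $b$ of the range and negative at the largest. Let $b_*$ be its smallest zero. At $b_*$, the nondegenerate segment $\overline{V_{2m}Z_n}$ lies in $\Lambda\cap\Sigma$.

It remains to show that for $b<b_*$ in the range, $\cK$ misses all teeth. The set $\cK$ lies on the side of the line $Z_{n-1}Z_n$ that contains $Z$, which is the side of larger $\xi$.
\begin{itemize}
\item The tooth $\cS_m$ lies strictly on the other side, because the gap is positive.
\item For $m'>m$, \eqref{eq:box} and \eqref{eq:x} give $\xi\le\xi(V_{2m})/\lambda$ and $\eta\le\eta(H)$ on $\cS_{m'}$. On the part of the line with $\eta\le\eta(H)$, we have $\xi\ge\xi(V_{2m})-O(a^3)>\xi(V_{2m})/\lambda$. So $\cS_{m'}$ also lies strictly on the other side.
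\item For $m'<m$, \eqref{eq:real} gives $\cB_{2m'+2}\subset\{x<0\}$. Hence $\cB_{2m'}$ lies in $L_-^2(\{x<0\})=\{x<1+ay/b\}$, which is disjoint from $\cW$.
\end{itemize}
By Theorem \ref{thm:crit}, these parameters are not in $\cH$. So $(q\sqrt{b_*},b_*)\in\partial\cH$, and (K4) holds there by Theorem \ref{thm:touch}. As $n\to\infty$ these points tend to $(0,1)$, so there are infinitely many of them.
\end{proof}

\end{document}
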